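\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\PFA}{\ensuremath{\mathsf{PFA}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\MA}{\ensuremath{\mathsf{MA}_{\aleph_1}}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Untranscendability, homogeneity, and minimal order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ervin, Marcone, and Weinert proved that an $s$-untranscendable order type $\varphi$ which embeds $\varphi2$ and $2\varphi$ also embeds $\varphi^2$, and asked whether untranscendability suffices. We show that their hypothesis on $\varphi2$ excludes only the regular cardinals and their reverses. We then construct an untranscendable counterexample from $\diamondsuit$, from $\mathsf{MA}_{\aleph_1}$, and from the absence of inner models with large cardinals. For types of cardinality $\aleph_1$ their question is independent of \ZFC. We also refute their Trichotomy Conjecture in \ZFC, show that their theorem on Aronszajn lines fails if there is a Suslin line, and find in \ZF\ an infinite untranscendable type that is not strongly indecomposable.
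\end{abstract}

\maketitle

\section{Introduction}

An order type $\varphi$ is \emph{$s$-untranscendable} if $\varphi\leqslant\psi\tau$ always implies $\varphi\leqslant\psi$ or $\varphi\leqslant\tau$. It is \emph{untranscendable} if this implication holds for all $\psi,\tau\leqslant\varphi$. Here $\leqslant$ is embeddability, and $\psi\tau$ is the type of $\tau$ many copies of $\psi$. Untranscendability appears in \cite{KW}, and both notions were developed by Ervin, Marcone, and Weinert \cite{EMW} as multiplicative counterparts of indecomposability. Our starting points are the following results.

\begin{itemize}[leftmargin=*,label=$\diamond$]
\item Hagendorf, extending work of Jullien, showed that an indecomposable type $\varphi$ either embeds $\varphi+\varphi$ or is strictly indecomposable to one side; see \cite[6.3.4]{F}.
\item The multiplicative version \cite[Theorem 4.16]{EMW} states that if $\varphi$ is $s$-untranscendable, $\varphi2\leqslant\varphi$, and $2\varphi\leqslant\varphi$, then $\varphi^2\leqslant\varphi$. Whether untranscendability suffices is \cite[Problem 6.1]{EMW}.
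\item An untranscendable type other than $2$ is strongly indecomposable if it is $\sigma$-scattered or, under \PFA, Aronszajn \cite[Theorems 5.20 and 5.34]{EMW}. The Trichotomy Conjecture \cite[Conjecture 6.2]{EMW} predicts the same, possibly under \PFA, for all types that contain no uncountable real type.
\item Minimal Countryman lines exist under various hypotheses, by work of Todorcevic \cite{T} and of Cummings, Eisworth, and Moore \cite{CEM}. Schilhan and Weinert \cite{SW}, following an observation of Ervin, recently used them to construct Hagendorf orders, and deduced that the non-existence of such orders has large cardinal strength. We use the same lines for a different construction.
\end{itemize}

In this paper we examine how far the hypotheses of \cite[Theorem 4.16]{EMW} can be weakened. We first classify the $s$-untranscendable types (Theorem \ref{classification}). It follows that the hypothesis $\varphi2\leqslant\varphi$ can be deleted, the exceptions being exactly the infinite regular cardinals and their reverses.

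Our main results concern Problem 6.1 of \cite{EMW}. Call $\varphi$ \emph{anomalous} if it is untranscendable, $\varphi2\leqslant\varphi$, and $2\varphi\leqslant\varphi$, but $\varphi^2\not\leqslant\varphi$. We show that anomalous types exist under $\diamondsuit$, under \MA, and whenever there is no inner model with a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$ (Corollary \ref{existence}). In the other direction, Theorem \ref{obstruction} describes a suborder that every anomalous type must have. It implies that no $\sigma$-scattered type is anomalous, and that the existence of an anomalous type of cardinality $\aleph_1$ is independent of \ZFC. We do not decide whether \ZFC\ alone yields an anomalous type of some cardinality.

The building blocks of our construction also refute the Trichotomy Conjecture, in \ZFC\ (Theorem \ref{trichotomy}). Variations on them give negative answers to \cite[Question 6.3]{EMW}, on Aronszajn lines, and to \cite[Questions 6.8--6.10]{EMW}, on the role of choice (Theorems \ref{aronszajn} and \ref{choiceless}).\smallskip

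Section \ref{Prelims} collects terminology and the results we quote. Section \ref{Classification} contains the classification. In Section \ref{Ladders} we build homogeneous orders from ladder systems. These are applied to anomalous types in Section \ref{Anomalous} and to strong indecomposability in Section \ref{Strong}. Section \ref{Open} lists what remains open. Beyond the quoted results, we need only basic facts about stationary sets, as in \cite[Chapter 8]{J}. We work in \ZFC\ unless a statement is marked otherwise.

\section{Preliminaries}\label{Prelims}

\subsection{Basic terminology}

We follow the notation of \cite{EMW} and often identify an order with its type. Orders $X$ and $Y$ are \emph{equimorphic}, written $X\equiv Y$, if $X\leqslant Y\leqslant X$. The reverse of $X$ is $X^*$. The sum $\sum_{b\in B}A_b$ replaces each $b\in B$ by $A_b$, and $AB=\sum_{b\in B}A$. Thus $X2=X+X$, whereas $2X$ doubles every point of $X$. For subsets $U,V$ of an order, $U<V$ means that $u<v$ for all $u\in U$ and $v\in V$.

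An order $X$ is \emph{indecomposable} if $X=A+B$ implies $X\leqslant A$ or $X\leqslant B$, and \emph{strongly indecomposable} if the same holds for every partition $X=A\cup B$. It is \emph{strictly indecomposable to the right} if it embeds in each of its non-empty final segments and in none of its proper initial segments. The left-hand notion is symmetric. Untranscendability and $s$-untranscendability are invariant under equimorphism and reversal.

An \emph{interval} is a convex subset, and it is \emph{non-degenerate} if it has at least two points. We write $d(X)$ for the least size of a subset of $X$ that meets every non-degenerate interval. An order is \emph{ccc} if every family of pairwise disjoint non-empty intervals of the form $(a,b)$ is countable. A \emph{Suslin line} is a non-separable ccc order. An \emph{Aronszajn line} is an uncountable order with no uncountable suborder embeddable in $\omega_1$, $\omega_1^*$, or $\mathbb R$. Every Suslin line contains an Aronszajn line; see \cite[\S1]{CEM}.

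An order is \emph{scattered} if it does not embed $\mathbb Q$, and \emph{$\sigma$-scattered} if it is a countable union of scattered suborders. By a theorem of Hausdorff, a $\sigma$-scattered order of regular uncountable cardinality $\kappa$ embeds $\kappa$ or $\kappa^*$; see \cite[Theorem 1.2]{CEM}.

\subsection{Homogeneous orders}

An order is \emph{homogeneous} if it embeds in each of its non-degenerate intervals. The next lemma is the argument of \cite[Proposition 4.15]{EMW}.

\begin{lemm}[\ZF]\label{projection}
Let $H$ be homogeneous and let $f:H\to\sum_{b\in B}A_b$ be an embedding. Then either $H\leqslant A_b$ for some $b$, or $f$ followed by the projection to $B$ is an embedding. In particular, $H$ is $s$-untranscendable.
\end{lemm}

\begin{proof}
If $f$ sends two points $x<y$ into $A_b$, then $H\leqslant[x,y]\leqslant A_b$.
\end{proof}

\begin{prop}[{\cite[Proposition 5.2 and Lemmas 4.17--4.19]{EMW}}]\label{quoted}\leavevmode
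\begin{enumerate}[label=\textup{(\roman*)}]
\item Every untranscendable type other than $2$ is indecomposable.
\item If $H$ is homogeneous and $2H\leqslant H$, then $H^2\leqslant H$.
\item If $X\neq\emptyset$ and $X2\leqslant X$, then $X=\sum_{h\in H}X_h$ for an infinite dense homogeneous order $H$ and non-empty orders $X_h$, such that no $X_h$ embeds $X$, and $X\leqslant[x,y]$ whenever $x<y$ lie in different summands.
\item If $X$ is $s$-untranscendable and $X2\leqslant X$, then $X$ is equimorphic to a homogeneous order.
\end{enumerate}
\end{prop}

We obtain homogeneous orders as follows. Let $L$ be a linear order without right endpoint, and order the set ${}^\omega L$ of infinite sequences by first difference. For non-empty $P\subseteq{}^\omega L$ put
\[
H(L,P)=\{s\conc x: s\in{}^{<\omega}L,\ x\in P\}.
\]

\begin{lemm}[\ZF]\label{hull}
The order $H(L,P)$ is homogeneous, embeds $L$, and has no right endpoint.
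\end{lemm}

\begin{proof}
Suppose $x<y$ first differ at $n$. Take $a>x(n+1)$ and let $s=(x\res(n+1))\conc\langle a\rangle$. Every sequence extending $s$ lies strictly between $x$ and $y$, so $z\mapsto s\conc z$ embeds $H(L,P)$ in $(x,y)$. For any fixed $x\in P$, the map $a\mapsto\langle a\rangle\conc x$ embeds $L$ cofinally.
\end{proof}

\subsection{Minimal orders}

An infinite order is \emph{minimal} if it embeds in each of its suborders of the same cardinality. An order $C$ of cardinality $\kappa^+$ is \emph{$\kappa^+$-Countryman} if $C\times C$, ordered coordinatewise, is a union of $\kappa$ chains.

\begin{theo}\label{minimalexist}
There is a minimal $\kappa^+$-Countryman line in each of these cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\kappa=\aleph_0$ and \MA\ holds \textup{\cite[Theorem 2.1.12]{T}};
\item $\kappa=\aleph_0$ and $\diamondsuit$ holds \textup{\cite[Theorem 1.16]{CEM}};
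\item $\kappa$ is a singular strong limit cardinal, and no inner model has a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$ \textup{\cite[Corollary 1.15 and the preceding discussion]{CEM}}.
\end{enumerate}
\end{theo}

The lines in (iii) are shown in \cite{CEM} to embed in all their non-$\sigma$-scattered suborders. They embed neither $\kappa^+$ nor its reverse, so by Hausdorff's theorem they are minimal in our sense.

\begin{lemm}\label{square}
If $C$ is a minimal $\kappa^+$-Countryman line, then $C^2\leqslant C$.
\end{lemm}

\begin{proof}
For each $x\in C$ there is $C_x\subseteq C$ of size $\kappa^+$ such that $\{x\}\times C_x$ lies in one of the $\kappa$ chains. The same chain serves for all $x$ in some set $D$ of size $\kappa^+$. If $x<x'$ are in $D$, then $y\leq y'$ for all $y\in C_x$ and $y'\in C_{x'}$. After deleting the largest point of each $C_x$, where there is one, we have $C_x<C_{x'}$. By minimality, $C$ embeds in $D$ and in every $C_x$.
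\end{proof}

\begin{theo}[Moore \cite{M}, Soukup \cite{S}]\label{moore}
If \ZFC\ is consistent, then it is consistent with \CH\ that there is neither a minimal Aronszajn line nor a Suslin line.
\end{theo}

The model is Moore's. Soukup proved that it contains no Suslin tree.

\section{$s$-untranscendable types}\label{Classification}

\begin{theo}\label{classification}
A type $\varphi$ is $s$-untranscendable if and only if it is equimorphic to a homogeneous type, or one of $\varphi,\varphi^*$ is an infinite regular cardinal.
\end{theo}

\begin{proof}
Homogeneous types are $s$-untranscendable by Lemma \ref{projection}. If $\kappa$ is regular, then a copy of $\kappa$ in $AB$ either has $\kappa$ points in one copy of $A$ or meets $\kappa$ copies of $A$. Hence $\kappa$ and $\kappa^*$ are $s$-untranscendable.

Conversely, let $X$ be $s$-untranscendable and not equimorphic to a homogeneous order. Then $|X|>2$. By Proposition \ref{quoted}(i) and (iv), $X$ is indecomposable and $X2\not\leqslant X$. By the Hagendorf-Jullien theorem and symmetry, we may assume that $X$ is strictly indecomposable to the right. In particular $X$ has no right endpoint, so its cofinality is an infinite regular cardinal $\kappa$. Write $X=\sum_{\alpha\in\kappa}X_\alpha$ with each $X_\alpha$ non-empty. No $X_\alpha$ embeds $X$.

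We now reverse the order of the summands, as is done for ordinals in \cite[Proposition 5.4]{EMW}. Let $Y=\sum_{\alpha\in\kappa^*}X_\alpha$, so that $X\leqslant Y\kappa$. Suppose $f:X\to Y$ is an embedding, and let $\alpha$ be the least ordinal such that $f[X]$ meets $X_\alpha$. Then $f$ maps a non-empty final segment of $X$ into $X_\alpha$, which gives $X\leqslant X_\alpha$, a contradiction. So $X\not\leqslant Y$, and therefore $X\leqslant\kappa$. As $\kappa\leqslant X$, we get $X\cong\kappa$.
\end{proof}

Together with Proposition \ref{quoted}(ii), this strengthens \cite[Theorem 4.16]{EMW}.

\begin{coro}
Suppose $\varphi$ is $s$-untranscendable and $2\varphi\leqslant\varphi$. Then $\varphi^2\leqslant\varphi$ if and only if neither $\varphi$ nor $\varphi^*$ is an infinite regular cardinal. \qed
\end{coro}

\section{Ladder types}\label{Ladders}

Lexicographically ordered ladder systems, and the use of pressing down to tell them apart, go back to Baumgartner \cite{B76,B82}. We need homogeneous versions of these orders, and we need to vary the order on the entries of the ladders.

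\subsection{Basic facts}

Fix a regular uncountable cardinal $\theta$, and let $E$ be the stationary set of ordinals below $\theta$ of cofinality $\omega$. For $\delta\in E$ fix a strictly increasing cofinal map $c_\delta:\omega\to\delta$. Fix also a linear order $L$ without right endpoint whose underlying set is $\theta$. For non-empty $S\subseteq E$ define suborders of ${}^\omega L$ by
\[
Y_S=\{c_\delta:\delta\in S\},\qquad B_S=H(L,Y_S).
\]
The order of $L$ is used only to compare sequences. Inequalities between ordinals keep their usual meaning.

By \emph{pressing down} we mean the following form of Fodor's lemma: if $T\subseteq E$ is stationary and $s_\delta\in{}^{<\omega}\delta$ for all $\delta\in T$, then $s_\delta$ is constant on a stationary subset of $T$.

\begin{defi}
An order $K$ \emph{avoids} a set $S\subseteq E$ if there is no stationary $T\subseteq S$ with $Y_T\leqslant K$.
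\end{defi}

Avoiding $S$ is preserved by passing to a suborder and by adding one point.

\begin{lemm}\label{basicavoid}
Well-orders and ccc orders avoid $E$.
\end{lemm}

\begin{proof}
Let $T\subseteq E$ be stationary. Call $s\in{}^{<\omega}\theta$ \emph{large} if $T_s=\{\delta\in T:s\subseteq c_\delta\}$ is stationary. By pressing down, all but non-stationarily many $\delta\in T$ are such that $c_\delta\res n$ is large for every $n$. So the entries of large sequences are unbounded in $\theta$, and there are $\theta$ large sequences of some fixed length. These give $\theta$ pairwise disjoint intervals of $Y_T$, each of the form $Y_{T_s}$ with $T_s$ stationary.

These intervals are infinite, so $Y_T$ embeds in no ccc order. If $Y_T$ were well-ordered for some stationary $T$, we could choose $T$ to minimize its order type. The left one of any two of the intervals would then have smaller type, a contradiction.
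\end{proof}

\begin{lemm}\label{old}
Suppose $T\subseteq E$ is stationary, $K$ avoids $T$, and $f:Y_T\to{}^\omega K$ is an embedding. Then for all but non-stationarily many $\delta\in T$,
\[
\forall n\ \exists\gamma\in T\cap\delta\quad f(c_\delta)\res n=f(c_\gamma)\res n.
\]
\end{lemm}

\begin{proof}
Otherwise, for stationarily many $\delta\in T$ there is a largest $n$ for which such a $\gamma$ exists. By pressing down, the same $n$ and $\gamma$ work for all $\delta$ in a stationary set $T'\subseteq T$. The sequences $f(c_\delta)$ for $\delta\in T'$ agree below $n$. By the maximality of $n$, their values at $n$ are pairwise distinct. So $c_\delta\mapsto f(c_\delta)(n)$ embeds $Y_{T'}$ in $K$, a contradiction.
\end{proof}

\begin{prop}\label{avoid}
If $L$ avoids $E$, then $B_S$ avoids $E\setminus S$.
\end{prop}

\begin{proof}
Suppose $T\subseteq E\setminus S$ is stationary and $f:Y_T\to B_S$ is an embedding. Write $f(c_\delta)=s_\delta\conc c_{\tau(\delta)}$ with $\tau(\delta)\in S$. For club many $\delta$ we have $f(c_\gamma)\in{}^\omega\delta$ for all $\gamma\in T\cap\delta$. By Lemma \ref{old}, it follows that $f(c_\delta)\in{}^\omega\delta$ for stationarily many $\delta\in T$. For such $\delta$ we have $s_\delta\in{}^{<\omega}\delta$ and $\tau(\delta)\leq\delta$. In fact $\tau(\delta)<\delta$, since $\delta\notin S$. Pressing down on $s_\delta\conc\langle\tau(\delta)\rangle$ shows that $f$ is not injective.
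\end{proof}

\subsection{A chain of homogeneous types}

\begin{prop}\label{chain}
For every regular uncountable $\theta$ there are homogeneous orders $I_\xi$, $\xi<\theta$, of cardinality $\theta$ and without right endpoints, such that $\theta\leqslant I_\xi$, $2I_\xi\leqslant I_\xi$, and
\[
I_\xi\leqslant I_\nu\iff\xi\leq\nu.
\]
\end{prop}

\begin{proof}
Let $L$ be $\theta$ with its usual order. Partition $E$ into stationary sets $E_\xi$, $\xi<\theta$, and put $S_\xi=\bigcup_{\nu\leq\xi}E_\nu$. Let $K_\xi=\{a\}+B_{S_\xi}$, where $a$ is a new point. Let $\bar a$ be the constant sequence with value $a$, and define
\[
I_\xi=H(K_\xi,\{\bar a\}).
\]
By Lemma \ref{hull}, $I_\xi$ is homogeneous, has no right endpoint, and satisfies $\theta\leqslant B_{S_\xi}\leqslant I_\xi$. Clearly $|I_\xi|=\theta$, and $I_\xi\subseteq I_\nu$ when $\xi\leq\nu$.

Suppose $\xi<\nu$ and $I_\nu\leqslant I_\xi$. Then there is an embedding $f:Y_{E_\nu}\to I_\xi$. Choose $n$ and a stationary $T\subseteq E_\nu$ such that $f(c_\delta)(m)=a$ for all $\delta\in T$ and $m\geq n$. By Lemma \ref{basicavoid} and Proposition \ref{avoid}, $K_\xi$ avoids $T$. So Lemma \ref{old} gives $\gamma<\delta$ in $T$ with $f(c_\gamma)\res n=f(c_\delta)\res n$. Then $f(c_\gamma)=f(c_\delta)$, a contradiction.

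To embed $2I_\xi$ in $I_\xi$, fix $b_0<b_1<b$ in $K_\xi$. Given $x\in I_\xi$, write $x=s\conc\bar a$ with $s$ as short as possible, and for $i<2$ put
\[
g(i,x)=\langle b,s(0),b,s(1),\dots,b,s(|s|-1),b_i\rangle\conc\bar a.
\]
Then $g(0,x)<g(1,x)$. Suppose $x<y=t\conc\bar a$, with $t$ as short as possible, and let $n$ be the place where $x$ and $y$ first differ. Since $y(n)>a$, we have $n<|t|$. If $n<|s|$, then $g(i,x)$ and $g(j,y)$ first differ at $2n+1$, with values $x(n)<y(n)$. Otherwise $s$ is a proper initial segment of $t$, and they first differ at $2|s|$, with values $b_i<b$. In both cases $g(i,x)<g(j,y)$.
\end{proof}

\section{Anomalous types}\label{Anomalous}

\subsection{Anomalous types from minimal orders}

\begin{theo}\label{main}
Suppose there is a minimal order $C$ of regular uncountable cardinality $\theta$ with $C^2\leqslant C$. Then there is an anomalous type of cardinality $\theta$.
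\end{theo}

Fix such an order $C$. Note that $\theta\not\leqslant C$: otherwise $C$ would be well-ordered by minimality, which is incompatible with $C^2\leqslant C$. Take the orders $I_\xi$ of Proposition \ref{chain} and a bijection $r:C\to\theta$, and let
\[
X=\sum_{c\in C}I_{r(c)}.
\]
Two lemmas describe the suborders of $X$ that embed $X$.

\begin{lemm}\label{relabel}
If $D\subseteq C$ has cardinality $\theta$ and $g:D\to\theta$ is injective, then $X\leqslant\sum_{d\in D}I_{g(d)}$.
\end{lemm}

\begin{proof}
Since $C^2\leqslant C\leqslant D$, there are sets $D_c\subseteq D$ of size $\theta$, for $c\in C$, such that $D_c<D_{c'}$ whenever $c<c'$. The function $g$ is unbounded on $D_c$, so we can pick $d_c\in D_c$ with $g(d_c)\geq r(c)$. Now embed each $I_{r(c)}$ in $I_{g(d_c)}$.
\end{proof}

\begin{lemm}\label{upperbound}
If $A\leqslant X$ and $I_\xi\leqslant A$ for all $\xi<\theta$, then $X\leqslant A$.
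\end{lemm}

\begin{proof}
We may assume $A=\sum_{c\in C}A_c$ with $A_c\subseteq I_{r(c)}$. We recursively choose distinct points $d_\xi\in C$ with $I_\xi\leqslant A_{d_\xi}$. At stage $\xi$, use the regularity of $\theta$ to find $\nu\geq\xi$ that exceeds $r(d_\iota)$ for all $\iota<\xi$. The order $I_\nu$ embeds in $A$. It does not embed in $C$, because it contains $\theta$. By Lemma \ref{projection}, $I_\nu\leqslant A_d\subseteq I_{r(d)}$ for some $d$. Then $r(d)\geq\nu$, so $d$ has not been chosen before, and we let $d_\xi=d$. Finally, apply Lemma \ref{relabel} with $g(d_\xi)=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that $X$ is anomalous. Since $2I_\xi\leqslant I_\xi$ for all $\xi$, we have $2X\leqslant X$. Since $C$ has subsets $D_0<D_1$ of size $\theta$, Lemma \ref{relabel} gives $X2\leqslant X$.

Suppose $X^2\leqslant X$. As $\theta\leqslant X$, there is an embedding of $X\theta$ in $X$. No $I_\xi$ embeds $X$, since $I_{\xi+1}\leqslant X$. So for each $\alpha<\theta$ the image of the $\alpha$th copy of $X$ meets two summands of $X$, say those indexed by $u_\alpha<v_\alpha$ in $C$. For $\alpha<\beta$ we have $u_\alpha<v_\alpha\leq u_\beta$. Hence $\theta\leqslant C$, a contradiction.

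It remains to show that $X$ is untranscendable. Suppose $A\leqslant X$, $X\not\leqslant A$, and $f:X\to AB$ is an embedding. Let $p:X\to B$ be $f$ followed by the projection, so that $p$ is weakly increasing. By Lemma \ref{upperbound} there is $\xi$ with $I_\xi\not\leqslant A$. Put $D=\{c\in C:r(c)\geq\xi\}$. For $c\in D$ we have $I_{r(c)}\not\leqslant A$, so by Lemma \ref{projection} the map $p$ is strictly increasing on the summand $I_{r(c)}$. These summands have no right endpoints, so $p$ is strictly increasing on all of $\sum_{c\in D}I_{r(c)}$. By Lemma \ref{relabel}, $X\leqslant B$.
\end{proof}

Theorem \ref{minimalexist} and Lemma \ref{square} now give the following.

\begin{coro}\label{existence}
Each of $\diamondsuit$ and \MA\ implies that there is an anomalous type of cardinality $\aleph_1$. If there is no anomalous type at all, then some inner model has a measurable cardinal $\mu$ of Mitchell order $\mu^{++}$. \qed
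\end{coro}

In particular, anomalous types exist both in the constructible universe and under \PFA.

\subsection{When untranscendability suffices}

The next theorem is a partial converse to Theorem \ref{main}.

\begin{theo}\label{obstruction}
Suppose $X$ is untranscendable and $X2\leqslant X$, but $X$ is not $s$-untranscendable. Then $X$ embeds a dense homogeneous order $H$, of uncountable cardinality $\theta$, such that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ is minimal and $H^2\leqslant H$;
\item $H$ has no family of $\theta$ pairwise disjoint non-degenerate intervals, and $\theta<2^{d(H)}$.
\end{enumerate}
\end{theo}

\begin{proof}
Write $X=\sum_{h\in H}X_h$ as in Proposition \ref{quoted}(iii), and let $\theta=|H|$. Then $H\leqslant X$. Since $H$ is $s$-untranscendable and $X$ is not, $X\not\leqslant H$. We make two observations.
\begin{enumerate}
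\item If $A\leqslant X$ and $A$ embeds every $X_h$, then $X\leqslant A$. Indeed, $X\leqslant AH$, and $X$ is untranscendable.
\item Let $f:X\to\sum_{k\in K}A_k$ be an embedding, where no $A_k$ embeds $X$. Then the sets $f_*(h)=\{k:f[X_h]\cap A_k\neq\emptyset\}$ satisfy $f_*(h)<f_*(h')$ for $h<h'$, and so $H\leqslant K$. Indeed, if $x\in X_h$ and $y\in X_{h'}$ were both sent into $A_k$, then $X\leqslant[x,y]\leqslant A_k$.
\end{enumerate}

Suppose first that $H$ has a family $K$ of $\theta$ pairwise disjoint non-degenerate intervals. With its natural order, $K\leqslant H$. Let $K'\subseteq K$ have size $\theta$, take a bijection $b:K'\to H$, and put $A=\sum_{k\in K'}X_{b(k)}$. The members of $K'$ determine disjoint intervals of $X$, each of which embeds $X$. Hence $A\leqslant X$. By (1) we have $X\leqslant A$, and then by (2) we have $H\leqslant K'$. Thus $K$ is minimal and $H\equiv K$, so $H$ is minimal. By homogeneity $HK\leqslant H$, and so (a) holds. A countable dense order has infinitely many disjoint non-degenerate intervals and is not minimal, so this also shows that $\theta$ is uncountable.

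Now suppose that there is no such family. Fix $D\subseteq H$ of size $\mu=d(H)$ meeting every non-degenerate interval. As $H$ is dense, there is a point of $D$ strictly between any two points of $H$, and so $\theta\leq2^\mu$. We assume $\theta=2^\mu$ and reach a contradiction by a diagonalization in the style of Dushnik and Miller \cite{DM}.

There are at most $\theta$ embeddings $e:H\to H$. Indeed, once $e\res D$ is given, $e(h)$ must lie in the interval of points strictly between $e[\{d\in D:d<h\}]$ and $e[\{d\in D:d>h\}]$. These intervals are pairwise disjoint, so at most $\mu$ of them are non-degenerate. This leaves at most $\theta^\mu\cdot\theta^\mu=\theta$ possibilities for $e$. List the embeddings as $e_\alpha$, $\alpha<\theta$.

Take embeddings $f^0,f^1:X\to X$ with $f^0[X]<f^1[X]$, and apply (2) to each of them and the sum $\sum_{h\in H}X_h$. For all but at most $\mu$ points $h$, both $f^0_*(h)$ and $f^1_*(h)$ are singletons. At most one summand meets both $f^0[X]$ and $f^1[X]$, so there is at most one $h$ for which both sets equal $\{h\}$. We therefore obtain a set $Z\subseteq H$ with $|Z|\leq\mu$ and a map $g:H\setminus Z\to H$ such that $g(h)\neq h$ and $\{g(h)\}$ is one of $f^0_*(h),f^1_*(h)$. Then $X_h\leqslant X_{g(h)}$, and $g$ is at most two-to-one.

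Recursively choose $t_\alpha\in e_\alpha[H]\setminus Z$ so that $t_\alpha\neq g(t_\beta)$ and $g(t_\alpha)\neq t_\beta$ for all $\beta<\alpha$. This is possible because fewer than $\theta$ points are excluded at each stage. The set $S=H\setminus\{t_\alpha:\alpha<\theta\}$ contains every $g(t_\alpha)$, so $\sum_{h\in S}X_h$ embeds $X_h$ for all $h\in H$. By (1) and (2), $H\leqslant S$. But $S$ omits a point of every $e_\alpha[H]$, a contradiction. So (b) holds.
\end{proof}

By \cite[Theorem 4.16]{EMW}, Theorem \ref{obstruction} applies to every anomalous type.

\begin{coro}
Suppose every suborder of $X$ of regular uncountable cardinality $\kappa$ embeds $\kappa$ or $\kappa^*$. If $X$ is untranscendable and $X2\leqslant X$, then $X$ is $s$-untranscendable. In particular, no $\sigma$-scattered type is anomalous.
\end{coro}

\begin{proof}
Otherwise, take $H$ and $\theta$ from Theorem \ref{obstruction}. It suffices to find a scattered $K\leqslant H$ of size $\theta$ with $2K\cong K$, since this rules out both (a) and (b). If $\theta$ is regular, one of $\theta,\theta^*$ will do. Otherwise let $\rho$ be the cofinality of $\theta$, and let $\kappa_i$, $i<\rho$, be regular uncountable cardinals with supremum $\theta$. As $H$ embeds $\rho$ or $\rho^*$, it has pairwise disjoint non-degenerate intervals arranged in one of these types. By homogeneity, the $i$th interval contains a copy of $\kappa_i$ or $\kappa_i^*$. Let $K$ be the union of these copies.
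\end{proof}

\begin{theo}\label{equivalence}
Assume \CH\ and that there is no Suslin line. Then there is an anomalous type of cardinality $\aleph_1$ if and only if there is a minimal Aronszajn line.
\end{theo}

\begin{proof}
Apply Theorem \ref{obstruction} to an anomalous order of size $\aleph_1$, so that $\theta=\aleph_1$. In case (b), $H$ would be ccc and, by \CH, non-separable. So (a) holds. Since $H^2\leqslant H$, the order $H$ embeds in none of $\omega_1$, $\omega_1^*$, and $\mathbb R$. By minimality it is an Aronszajn line.

Conversely, let $C$ be a minimal Aronszajn line. Identify two points of $C$ if only countably many points lie between them. The classes are intervals, and they are countable because $C$ embeds neither $\omega_1$ nor $\omega_1^*$. So the quotient $C'\leqslant C$ is an Aronszajn line whose non-degenerate intervals are all uncountable. It is neither separable nor Suslin, so it has an uncountable family of pairwise disjoint non-degenerate intervals. By minimality, $C$ embeds in this family and in each of its members. Hence $C^2\leqslant C$, and Theorem \ref{main} applies.
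\end{proof}

Combining this with Theorem \ref{moore} and Corollary \ref{existence}, we obtain:

\begin{coro}
If \ZFC\ is consistent, then the existence of an anomalous type of cardinality $\aleph_1$ is independent of \ZFC. \qed
\end{coro}

\section{Untranscendability and strong indecomposability}\label{Strong}

We return to the notation $\theta$, $E$, $L$, $Y_S$, $B_S$ of Section \ref{Ladders}.

\subsection{The Trichotomy Conjecture}

\begin{prop}\label{divisible}
Suppose $L$ avoids $E$. Then $B_E$ is homogeneous but not strongly indecomposable, and every uncountable subset of $B_E$ has an uncountable subset that embeds in $L$.
\end{prop}

\begin{proof}
Homogeneity is Lemma \ref{hull}. Split $E$ into disjoint stationary sets $S$ and $T$, so that $B_E$ is the disjoint union of $B_S$ and $B_T$. By Proposition \ref{avoid}, $Y_T\not\leqslant B_S$ and $Y_S\not\leqslant B_T$. So neither part embeds $B_E$.

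Let $Z\subseteq B_E$ be uncountable, and consider the tree of finite initial segments of its members. If this tree were countable, then all entries of members of $Z$ would lie in a countable set $W\subseteq\theta$. Each member of $Z$ would be $s\conc c_\delta$ for some $s\in{}^{<\omega}W$ and one of the countably many limit points $\delta$ of $W$, which is impossible. So some node of the tree has uncountably many immediate successors. Choosing one member of $Z$ through each of them gives an uncountable set that embeds in $L$.
\end{proof}

Taking $L$ to be $\theta$ with its usual order, and using Lemma \ref{basicavoid}, we get the following.

\begin{theo}\label{trichotomy}
In every regular uncountable cardinality there is a homogeneous order that is not strongly indecomposable, and all of whose uncountable suborders embed $\omega_1$. \qed
\end{theo}

Such an order is untranscendable, differs from $2$, and contains no uncountable real type. The Trichotomy Conjecture is therefore false, with or without \PFA.

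\subsection{Aronszajn types}

Question 6.3 of \cite{EMW} asks whether \ZFC\ proves that untranscendable Aronszajn lines are strongly indecomposable. Since Suslin lines consistently exist, it does not.

\begin{theo}\label{aronszajn}
If there is a Suslin line, then there is a homogeneous, hence untranscendable, Aronszajn line that is not strongly indecomposable.
\end{theo}

\begin{proof}
Let $A$ be an Aronszajn line of size $\aleph_1$ contained in a Suslin line. Take $\theta=\omega_1$ and $L\cong A+\omega$. Then $L$ is an Aronszajn line without right endpoint. It embeds in a ccc order, so it avoids $E$ by Lemma \ref{basicavoid}. Thus Proposition \ref{divisible} applies, and its last clause shows that $B_E$ is an Aronszajn line.
\end{proof}

\subsection{An example without choice}

In \cite{EMW}, $\mathsf{BE}$ denotes the statement that every untranscendable type other than $2$ is strongly indecomposable. Questions 6.8--6.10 there ask whether $\mathsf{BE}$ is consistent with \ZF\ and with certain extensions of it. All three answers are negative.

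\begin{theo}[\ZF]\label{choiceless}
There is an infinite homogeneous order that is not strongly indecomposable. Hence $\mathsf{BE}$ is false.
\end{theo}

\begin{proof}
Let $L=L^-+L^+$, where $L^-\cong\omega_1^*$ and $L^+\cong\omega_1$. Let $Z^-$ and $Z^+$ consist of the sequences in ${}^\omega L$ that are eventually in $L^-$ and in $L^+$, respectively. Then $Z=Z^-\cup Z^+$ equals $H(L,Z)$, so it is homogeneous, and it is untranscendable by Lemma \ref{projection}. There is an order-reversing bijection of $Z$ exchanging $Z^-$ and $Z^+$, so it suffices to prove $Z\not\leqslant Z^-$. As ${}^\omega\omega_1\leqslant Z$, it is enough to show that for every embedding $f:{}^\omega\omega_1\to{}^\omega L$, some $f(x)$ has infinitely many entries in $L^+$.

Fix a well-ordering of ${}^{<\omega}\omega_1$. In the recursions below we always take the least witness, so no choice is used. For $t\in{}^{<\omega}\omega_1$, let $N_t$ be the set of $x\in{}^\omega\omega_1$ extending $t$. Say that $t$ \emph{decides} $u\in{}^{<\omega}L$ if $u\subseteq f(x)$ for all $x\in N_t$.

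\smallskip
\emph{Claim 1. For all $t$ and $m$, some $t'\supsetneq t$ decides a sequence of length $m$.}

The map $x\mapsto f(x)\res m$ is weakly increasing on $N_t$. It is not injective, since $N_t$ embeds $\mathbb Q$ and ${}^mL$ is scattered. So it is constant on some non-degenerate interval of $N_t$. By the proof of Lemma \ref{hull}, this interval contains $N_{t'}$ for some $t'\supsetneq t$.

\smallskip
\emph{Claim 2. If $t$ decides $u$, then some $t'\supsetneq t$ decides a sequence $u\conc v$ in which $v$ has an entry from $L^+$.}

Suppose not. For each $\alpha<\omega_1$, start from $t\conc\langle\alpha\rangle$ and apply Claim 1 for $m=0,1,2,\dots$ in turn. This produces $x_\alpha\supseteq t\conc\langle\alpha\rangle$ such that every finite initial segment of $f(x_\alpha)$ is decided by a proper extension of $t$. So $f(x_\alpha)=u\conc y_\alpha$ with $y_\alpha\in{}^\omega L^-$, and $\alpha\mapsto y_\alpha$ is strictly increasing. For each $n$, the set $\{y_\alpha\res n:\alpha<\omega_1\}$ is a well-ordered subset of the reverse well-order ${}^nL^-$, so it is finite. Hence
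\[
F_n=\{\alpha<\omega_1:y_\alpha\res n\neq y_{\alpha+1}\res n\}
\]
is finite. But $\omega_1=\bigcup_nF_n$, and listing each $F_n$ in increasing order shows that $\omega_1$ is countable. This contradiction proves the claim.

\smallskip
The empty sequence decides the empty sequence. Applying Claim 2 repeatedly, we obtain $t_0\subsetneq t_1\subsetneq\cdots$ such that $f(\bigcup_nt_n)$ has infinitely many entries in $L^+$.
\end{proof}

\section{Open Problems}\label{Open}

What remains of \cite[Problem 6.1]{EMW} is the following.

\begin{ques}
Does \ZFC\ prove that there is an anomalous type?
\end{ques}

By Corollary \ref{existence}, a model without anomalous types would require large cardinals. On the other hand, by Theorem \ref{obstruction}, a positive answer would show that the Generalized Continuum Hypothesis yields, at some uncountable cardinal $\theta$, either a minimal order that embeds its square, or an order of density $\theta$ without $\theta$ pairwise disjoint non-degenerate intervals.

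We also do not know whether Theorem \ref{equivalence} has a version without extra hypotheses.

\begin{ques}
Is the existence of an anomalous type of cardinality $\aleph_1$ equivalent to the existence of a minimal order of cardinality $\aleph_1$ other than $\omega_1$ and $\omega_1^*$?
\end{ques}

\end{document}
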